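\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Kappa and delta invariants via discriminants]{Kappa and delta invariants of plane curve singularities via discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in K[[x,y]]$ be a reduced plane curve singularity over an algebraically closed field of characteristic $p\geq 0$. Nguyen proved that its kappa invariant, delta invariant, multiplicity and number of branches satisfy $\kappa(f)\geq 2\delta(f)+\mt(f)-r(f)$, and that equality holds exactly when no branch has multiplicity divisible by $p$. We give a short proof by linear algebra over $K[[x]]$. One Vandermonde computation is applied both to $f$ and to the graphs $x=x_i(t)$ of the parametrizations of its branches, and the results are compared by a change of basis. The proof uses no blowing up, induction, conductor, different or duality. The same computation gives Nguyen's inequalities for the gamma invariants, with their equality cases.
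\end{abstract}
\maketitle

\section{\bf Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$, and $f=f_1\cdots f_r\in K[[x,y]]$ is a reduced non-unit with irreducible factors (\emph{branches}) $f_i$. We put $r(f):=r$ and write $\mt(f)$ for the \emph{multiplicity} of $f$, the lowest degree of a monomial occurring in it. The \emph{intersection multiplicity} of two series is $i(g,h):=\dim_K K[[x,y]]/\langle g,h\rangle$. If $\bar R$ denotes the normalization of $R:=K[[x,y]]/\langle f\rangle$, the \emph{delta} and \emph{kappa invariants} are
$$\delta(f):=\dim_K\bar R/R,\qquad \kappa(f):=i(f,\alpha f_x+\beta f_y),\quad(\alpha:\beta)\in\mathbb P^1\text{ generic}.$$
Following \cite{Ng16}, we call $p$ \emph{m-good} for $f$ if it divides none of the numbers $\mt(f_i)$. This is automatic for $p=0$.

The main theorem of Nguyen \cite[Theorem 3.1]{Ng16} states that
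\begin{equation}\label{eq-main}
\kappa(f)\geq 2\delta(f)+\mt(f)-r(f),
\end{equation}
and that equality holds precisely when $p$ is m-good for $f$. His proof places two auxiliary numbers, the gamma invariants, between the two sides. It then follows them through changes of coordinates and blowing ups, with inductions on $\delta$ for the inequality and for each direction of the equality criterion.

The shortest other route known to us goes through the conductor $\mathfrak C$ of $\bar R$ in $R$ and the different $\mathfrak D$ of $\bar R$ over $K[[x]]$. It combines Dedekind's formula $f_y\bar R=\mathfrak C\mathfrak D$, the computation of $\mathfrak D$ from a uniformizer (for both see \cite[Chap.~III]{Se79}), and Gorenstein's theorem $\dim_K\bar R/\mathfrak C=2\delta(f)$ \cite{Go52}. Abhyankar and Assi \cite[(3.3)]{AA02} appeal to Dedekind's formula in characteristic zero, and Piene \cite{Pi79} gives a general form of it. Garc\'ia Barroso and P\l oski obtain the equality in the m-good case from the Dedekind and Gorenstein formulas in \cite[Proposition 1.1]{GP18}; see also \cite[Lemma 3.1]{GP16}, where a branch is treated by means of its characteristic exponents. Together the three results yield the identity
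\begin{equation}\label{eq-polar}
i(f,f_y)=2\delta(f)+\sum_{i=1}^r\ord x_i'(t),
\end{equation}
where $(x_i(t),y_i(t))$ parametrizes $f_i$, and the theorem follows easily from it. On this route, however, the whole difficulty lies in the quoted results.

In this note we prove \eqref{eq-polar} directly from the definition of $\delta$ (Proposition \ref{pro-polar}) and deduce Nguyen's theorem (Theorem \ref{thm-main}). The observation is that the normalization of a branch is again the local ring of a plane curve over the $x$-axis:
$$K[[t]]=K[[x,t]]/\langle x-x_i(t)\rangle .$$
Hence a single lemma computes the discriminants over $K[[x]]$ of both $R$ and $\bar R$. Their orders are the left side of \eqref{eq-polar} and the sum on its right side. They differ by $2\delta(f)$ because a change of basis enters a Gram matrix twice. Apart from linear algebra we use only the Weierstrass theorems and the parametrization of branches, which the other routes need as well. All branches are handled at once, and neither wild nor inseparable projections need separate treatment.

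We claim no novelty for the identity \eqref{eq-polar} or for the determinant identities behind it. The comparison of the discriminant of an equation with that of its normalization goes back to Kronecker \cite{Kr81} and Dedekind, and is familiar in number theory as the index--discriminant relation (cf.\ \cite[Chap.~III]{Se79}). A related bound for the order of a discriminant in arbitrary characteristic, without the term $2\delta$, is due to P\l oski \cite[Theorem 1.1]{Pl10}. Our contribution is to show that this elementary comparison, applied to the graphs above, suffices for the whole theorem.

Section \ref{sec2} treats discriminants and proves \eqref{eq-polar}. Section \ref{sec3} begins with the proof of the main theorem, which is then complete. The rest of that section recovers the statements of \cite{Ng16} on gamma invariants and the Pl\"ucker inequality.

\section{\bf Discriminants}\label{sec2}

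In this section we attach a number $\Delta(S)$ to a finite free algebra $S$ over $A:=K[[x]]$, compute it for plane curves (Lemma \ref{lm-disc}), and compare $\Delta(R)$ with $\Delta(\bar R)$ (Proposition \ref{pro-polar}). Orders and dimensions are allowed to be infinite, with $\ord 0=\infty$. We first list the textbook facts that will be used; for (a) and (b) see \cite{Ca80} and \cite[Chap.~I]{GLS07}.

\begin{remark}\label{rm-facts}
(a) (Weierstrass preparation and division.) Let $h\in K[[x,y]]$ be a non-unit not divisible by $x$. Up to a unit factor, $h$ is a monic polynomial in $A[y]$, of degree $n$ say, such that $1,y,\ldots,y^{n-1}$ is an $A$-basis of $K[[x,y]]/\langle h\rangle$.

(b) (Parametrization.) One has $\delta(f)<\infty$ and $\bar R=\prod_{i=1}^rK[[t]]$. The inclusion $R\subset\bar R$ is given by $g\mapsto\big(g(x_i(t),y_i(t))\big)_i$ for suitable $x_i,y_i\in tK[[t]]$. Moreover
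$$i(f_i,g)=\ord g(x_i(t),y_i(t)),\qquad \mt(f_i)=\min\{\ord x_i,\ord y_i\}.$$

(c) For a square matrix $M$ over $A$ one has $\dim_K\operatorname{coker}M=\ord\det M$. Indeed, invertible row and column operations make $M$ diagonal, and then the claim is clear.
\end{remark}

\begin{definition}\label{def-disc}
Let $S$ be a commutative $A$-algebra with a finite $A$-basis $(e_j)$. For $s\in S$ let $\Tr(s)\in A$ be the trace of multiplication by $s$. We set
$$G_S:=\big(\Tr(e_je_k)\big)_{j,k},\qquad \Delta(S):=\ord\det G_S .$$
\end{definition}

Another basis gives the matrix $P^{\mathsf T}G_SP$ with $P$ invertible over $A$, so $\Delta(S)$ does not depend on the basis. For a product of algebras the matrix can be taken block diagonal, so $\Delta(S_1\times S_2)=\Delta(S_1)+\Delta(S_2)$.

\begin{lemma}\label{lm-disc}
Let $h\in K[[x,y]]$ be a non-unit not divisible by $x$, and let $S=K[[x,y]]/\langle h\rangle$. Then $\Delta(S)=i(h,h_y)$.
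\end{lemma}

\begin{proof}
Multiplying $h$ by a unit changes neither $S$ nor the ideal $\langle h,h_y\rangle$, so we may take $h$ to be a monic polynomial as in Remark \ref{rm-facts}(a). Write $h=\prod_{l=1}^n(y-\eta_l)$ over an algebraic closure of $K((x))$; the $\eta_l$ need not be distinct. Multiplication by $y$ on $S$ is given by the companion matrix of $h$, whose eigenvalues are the $\eta_l$. Putting this matrix in triangular form, we see that multiplication by any $q\in A[y]$ has the eigenvalues $q(\eta_l)$.

In particular $\Tr(y^jy^k)=\sum_l\eta_l^j\eta_l^k$. In the basis $1,y,\ldots,y^{n-1}$ this says that $G_S=VV^{\mathsf T}$ for the Vandermonde matrix $V=(\eta_l^j)_{j,l}$. Therefore
$$\det G_S=\prod_{k<l}(\eta_k-\eta_l)^2=\pm\prod_{l}h_y(\eta_l)=\pm\det\big(S\xrightarrow{\ \cdot h_y\ }S\big).$$
By Remark \ref{rm-facts}(c), the last determinant has order $\dim_KS/h_yS=i(h,h_y)$.
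\end{proof}

\begin{proposition}\label{pro-polar}
If $x$ does not divide $f$, then
$$i(f,f_y)=2\delta(f)+\sum_{i=1}^r\ord x_i'(t).$$
\end{proposition}

\begin{proof}
As an $A$-algebra, the $i$-th factor of $\bar R$ is $K[[x,t]]/\langle x-x_i(t)\rangle$. Since $x\nmid f$ we have $x_i\neq0$, so $x$ does not divide $x-x_i(t)$. Thus $R$ and $\bar R$ are finite free over $A$ by Remark \ref{rm-facts}(a). Lemma \ref{lm-disc}, applied to $f$ and to each $x-x_i(t)$ (with $t$ in place of $y$), gives
$$\Delta(R)=i(f,f_y),\qquad \Delta(\bar R)=\sum_{i=1}^r\dim_K\frac{K[[x,t]]}{\langle x-x_i(t),\,x_i'(t)\rangle}=\sum_{i=1}^r\ord x_i'(t).$$

As $\bar R/R$ has finite dimension, $R$ and $\bar R$ have the same rank. So the inclusion $R\subset\bar R$ is given by a square matrix $M$, and $\ord\det M=\delta(f)$ by Remark \ref{rm-facts}(c). An element of $R$ has the same trace on $R$ and on $\bar R$, because its two multiplication matrices are conjugate by $M$ over $K((x))$. Hence $G_R=M^{\mathsf T}G_{\bar R}M$, and taking orders of determinants gives $\Delta(R)=2\delta(f)+\Delta(\bar R)$.
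\end{proof}

\section{\bf Kappa invariants, gamma invariants and Pl\"ucker formulas}\label{sec3}

We now apply Proposition \ref{pro-polar} twice: in generic coordinates it gives the main theorem, and in the given coordinates it computes the gamma invariants (Corollary \ref{coro-gamma}). We abbreviate $m_i:=\mt(f_i)$, so that $\mt(f)=\sum_im_i$.

\begin{theorem}[Nguyen]\label{thm-main}
Every reduced non-unit $f\in K[[x,y]]$ satisfies
$$\kappa(f)\geq2\delta(f)+\mt(f)-r(f).$$
The two sides are equal if and only if $p$ is m-good for $f$.
\end{theorem}

\begin{proof}
For all but finitely many $\alpha\in K$ we have $\kappa(f)=i(f,\alpha f_x+f_y)$, and each $X_i:=x_i-\alpha y_i$ has order $\min\{\ord x_i,\ord y_i\}=m_i$. Fix such an $\alpha$ and use the coordinates $X=x-\alpha y$ and $y$. In them the branches are parametrized by $(X_i,y_i)$, and the partial derivative of $f$ with respect to the second coordinate is $\alpha f_x+f_y$. Also $X\nmid f$, as no $X_i$ is zero. Proposition \ref{pro-polar} gives
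\begin{equation}\label{eq-kappa}
\kappa(f)=2\delta(f)+\sum_{i=1}^r\ord X_i'(t).
\end{equation}
Write $X_i=c_it^{m_i}+\cdots$ with $c_i\neq0$. Then $X_i'=m_ic_it^{m_i-1}+\cdots$, so $\ord X_i'\geq m_i-1$, with equality if and only if $p\nmid m_i$. Summing over $i$ proves both assertions.
\end{proof}

\begin{remark}
Since $\alpha$ is generic, \eqref{eq-kappa} can be written as
$$\kappa(f)=2\delta(f)+\sum_{i=1}^r\min\{\ord x_i',\ord y_i'\},$$
which also measures the failure of equality in \eqref{eq-main}. For example, let $p=2$ and $f=y^2+x^3$, parametrized by $(t^2,t^3)$. Then $\kappa(f)=2+\min\{\infty,2\}=4$, whereas $2\delta(f)+\mt(f)-r(f)=3$.
\end{remark}

The gamma invariants played no part in the proof. Since \cite{Ng16} also states the result as a chain of inequalities involving them, we derive that form too. The following notions are taken from \cite[Section 2]{Ng16}.

\begin{definition}
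For an irreducible $g$, put $\tilde\gamma(g):=0$ if $g$ is a unit times $x$ or $y$, and otherwise
$$\tilde\gamma(g):=1+\min\{i(g,g_x)-i(g,y),\ i(g,g_y)-i(g,x)\}.$$
For $f=f_1\cdots f_r$ put
$$\tilde\gamma(f):=\sum_i\tilde\gamma(f_i)+2\sum_{i<j}i(f_i,f_j)-r+1,$$
and let $\gamma(f)$ be the least value of $\tilde\gamma(f)$ over all coordinate systems. We call $p$ \emph{im-good} for $f$ if, for every $i$, one of $i(f_i,x)$ and $i(f_i,y)$ is finite and not divisible by $p$. We call $p$ \emph{right im-good} for $f$ if this holds in some coordinate system.
\end{definition}

\begin{corollary}\label{coro-gamma}
One has
$$\kappa(f)-\mt(f)+1\ \geq\ \tilde\gamma(f)\ \geq\ \gamma(f)\ \geq\ 2\delta(f)-r(f)+1 .$$
All four numbers coincide if and only if $p$ is m-good for $f$, the last three if and only if $p$ is im-good, and the last two if and only if $p$ is right im-good.
\end{corollary}

\begin{proof}
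For $0\neq\varphi\in tK[[t]]$ let $w(\varphi):=\ord\varphi'-\ord\varphi+1\geq0$; this vanishes exactly when $p\nmid\ord\varphi$. Put $w(0):=\infty$ and $w_i:=\min\{w(x_i),w(y_i)\}$.

If $f_i$ is not a coordinate axis, apply Proposition \ref{pro-polar} to $f_i$, once as stated and once with $x$ and $y$ exchanged. This gives $\tilde\gamma(f_i)=2\delta(f_i)+w_i$. For a coordinate axis the same formula holds, both sides being zero. We also have the standard formula $\delta(f)=\sum_i\delta(f_i)+\sum_{i<j}i(f_i,f_j)$. It holds because, for coprime $g$ and $h$, the injection of $K[[x,y]]/\langle gh\rangle$ into $K[[x,y]]/\langle g\rangle\times K[[x,y]]/\langle h\rangle$ has cokernel $K[[x,y]]/\langle g,h\rangle$. Hence
\begin{equation}\label{eq-gamma}
\tilde\gamma(f)=2\delta(f)-r(f)+1+\sum_{i=1}^rw_i .
\end{equation}
The sum is non-negative, and it is zero exactly when $p$ is im-good for $f$. Taking the minimum over all coordinate systems, we obtain the last two inequalities and the last two equality criteria.

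Both $x_i'$ and $y_i'$ have order at least $w_i+m_i-1$, and therefore so does $X_i'=x_i'-\alpha y_i'$. Comparing \eqref{eq-kappa} with \eqref{eq-gamma} gives the first inequality. Finally, all four numbers coincide if and only if the outer two do, and this case is described by Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\geq2$, with Gauss map $\rho$, dual curve of degree $\check d$, and local equations $f_P$ at its singular points $P$. The first Pl\"ucker formula reads $\deg(\rho)\,\check d=d(d-1)-\sum_P\kappa(f_P)$ (see \cite[(3.1)]{Ng16}). As in \cite{Ng16}, Theorem \ref{thm-main} turns it into
$$\deg(\rho)\,\check d\ \leq\ d(d-1)-\sum_P\big(2\delta(f_P)+\mt(f_P)-r(f_P)\big),$$
where equality holds exactly when $p$ is m-good for every $f_P$.
\end{remark}

\end{document}
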